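\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{result}{Result}

\begin{document}

\title{Which stationary price fluctuations are Markovian in scale?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Price changes $x(\tau)$ over nested delay times $\tau$ are often modeled as a
Markov process in $\tau$. We determine when a series with stationary increments
has this property. If it holds on all multiples of an elementary step, or merely
becomes accurate on large scales, then successive price changes are conditionally
independent and identically distributed. An ergodic series is therefore Markovian
in scale if and only if it is a random walk with independent steps. For prices
quoted in ticks nothing further is assumed; for real prices two conditional
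densities have to exist. On a finite range of scales we bound the violation of the
Markov property from below by the decay of volatility correlations. Furthermore,
the Fokker-Planck equation with $D_1=-\gamma x$ and $D_2=\alpha+\beta x^2$ can
connect the scales $2\tau$ and $\tau$ of a stationary series with finite fourth
moment only if $\gamma=1$ and $\beta=0$. A quadratic diffusion coefficient of the
size measured in exchange rates is nevertheless produced exactly by a simple
process which is not Markovian.
\end{abstract}

\noindent
keywords: econophysics, Markov processes, stationary increments, exchangeability

\section{Introduction}

The random walk is the oldest stochastic model of a price, and its shortcomings
are well documented. Price changes have heavy tails, and their magnitudes are
correlated, with a correlation that decays slowly in time \cite{Cont}. A
description of both effects requires the joint statistics of the increments
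\begin{equation}
 x(\tau)=y(t+\tau)-y(t) \label{inc}
\end{equation}
of the price $y(t)$ on many scales $\tau$.

Renner, Peinke and Friedrich \cite{RPF}, extending \cite{FPR}, proposed an
economical description of these statistics. They assumed stationarity in $t$ and
compared conditional probability density functions (pdfs) of the Dollar--Mark rate
on triples of scales. From this comparison they inferred that $x(\tau)$ is a Markov
process in $\tau$ above an elementary step $\tau_{min}=4$ min. Its conditional pdf
was described by the Fokker-Planck equation
\begin{equation}
 -\tau\frac{\partial}{\partial\tau}p(x,\tau|x_0,\tau_0)
 =\left\{-\frac{\partial}{\partial x}D_1
 +\frac{\partial^2}{\partial x^2}D_2\right\}p(x,\tau|x_0,\tau_0) \label{FP}
\end{equation}
with
\begin{equation}
 D_1=-\gamma x,\quad D_2=\alpha_0\tau+\beta x^2,\quad
 \gamma=0.93\pm0.02,\quad \beta=0.11\pm0.02. \label{fit}
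\end{equation}
The method originated in turbulence \cite{FP97,JFM}. It has since been applied to
other markets \cite{Ausloos,Nawroth,Cortines} and to many physical systems; see
the reviews \cite{Rev11,Rev19}.

Some limitations are known. Waechter, Kouzmitchev and Peinke \cite{Waechter} showed
that the increments (\ref{inc}) of Gaussian white noise are not Markovian in scale.
Bassler, McCauley and Gunaratne \cite{BMG,MBG} stressed that diffusions with a
state dependent diffusion coefficient generally have nonstationary increments.
Recently, Ju \cite{Ju} found in simulated turbulence that intermittent events carry
memory over a wider range of scales than had been assumed. These works concern
particular models or data sets. To our knowledge, it has not been determined which
stationary series possess the Markov property in scale.

Here we answer this question. The main result requires no Fokker-Planck equation,
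no moments and no mixing condition, and it allows for a finite elementary step. It
shows that the Markov property in scale and a decaying volatility correlation
exclude each other. We then turn to the finite range of scales that is accessible
in practice, and separate the findings of \cite{RPF} which can hold exactly from
those which can only be approximations. All results are analytical; no data are
analyzed.

Section \ref{theory} introduces the notions we need. The results are stated and
derived in section \ref{analysis}, and section \ref{discussion} compares them with
earlier work.

\section{Mathematics of Stationary Increments} \label{theory}

Fix a step $\delta>0$, for instance $\delta=\tau_{min}$, and put
\begin{equation}
 \xi_n=y(n\delta)-y((n-1)\delta),\qquad x_n=x(n\delta)=\xi_1+\dots+\xi_n .
\end{equation}
Throughout, $(\xi_n)_{n\in\mathbb Z}$ is \emph{stationary}: its law is invariant
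under the shift $\theta$, defined by $\xi_n\circ\theta=\xi_{n+1}$. The price itself
need not be stationary. The $\xi_n$ are real, except in section \ref{prediction}
and Result \ref{main}, where they may lie in $\mathbb R^d$. We write $\av{\cdot}$
for the expectation and $\|\cdot\|$ for the root mean square. A \emph{test
function} is a Borel function with values in $[0,1]$.

Stationarity is also built into the way the pdfs are estimated. Close a record of
$T$ successive price changes into a ring and choose the origin at random. This
gives a stationary sequence, and the law of $n$ successive terms differs from the
sliding window histogram by at most $(n-1)/T$ in total variation.

The series is \emph{Markovian on $N$ scales} if $x_N,\dots,x_1$ is a Markov chain,
and \emph{Markovian on all scales} if this holds for every $N$. A Markov chain read
backwards is again a Markov chain. The property on $N$ scales thus says that, for
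each $n<N$,
\begin{equation}
 (\xi_1,\dots,\xi_n)\ \mbox{and}\ (\xi_{n+1},\dots,\xi_N)\
 \mbox{are independent given}\ x_n. \label{markov}
\end{equation}
We measure its violation by the \emph{Markov defect}
\begin{equation}
 \epsilon_n(\phi)=\big\|\av{\phi(\xi_{n+1})\,|\,\xi_1,\dots,\xi_n}
 -\av{\phi(\xi_{n+1})\,|\,x_n}\big\| . \label{defect}
\end{equation}
The series is Markovian on $N$ scales if and only if $\epsilon_n(\phi)=0$ for all
$n<N$ and all test functions $\phi$.

The main result uses one regularity condition.
\begin{quote}
(D) There is a $\sigma$-finite measure $\lambda$ such that the conditional law of
$\xi_1$ given the past $\xi_0,\xi_{-1},\dots$ has a density $f(z)$, and the
conditional law of $\xi_0$ given the future $\xi_1,\xi_2,\dots$ has a density
$b(z)$, both with respect to $\lambda$.
\end{quote}
The densities $f$ and $b$ are random functions and may vanish. For prices quoted in
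ticks, (D) is always true, with $\lambda$ the counting measure. It holds with
Lebesgue measure for stochastic volatility models $\xi_n=\sigma_n\eta_n$, where
$\eta$ is Gaussian white noise independent of $\sigma>0$. It also holds if the
sampled prices contain independent additive white noise with a density, which is
the type of noise identified in \cite{RPF}. In both cases a density exists even
after conditioning on everything but a single noise variable.

Finally, let $\mathcal I$ be the $\sigma$-field of shift invariant events. The
series is \emph{ergodic} if these events have probability zero or one. We use three
standard facts \cite{Kallenberg}: the martingale convergence theorem; Birkhoff's
theorem, by which time averages of a bounded variable converge almost surely to its
conditional expectation given $\mathcal I$; and the fact that, up to null sets,
every invariant event is determined by the past alone and also by the future alone.

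\section{Analysis} \label{analysis}

By stationarity, equation (\ref{markov}) holds for every choice of the reference
time $t$ if it holds for one. Our analysis rests on comparing neighbouring
reference times. We first derive two inequalities which express this comparison.
They lead to the classification on all scales and to a bound for finitely many
scales. We then examine the coefficients (\ref{fit}), and finally use examples to
test the hypotheses.

\subsection{Predictions from a Sliding Window} \label{prediction}

Fix a test function $\phi$ and write $\epsilon_n=\epsilon_n(\phi)$. Let
\begin{equation}
 T_n=\xi_{-n+1}+\dots+\xi_0,\qquad
 Z_n=\av{\phi(\xi_1)\,|\,\xi_{-n+1},\dots,\xi_0}.
\end{equation}
The $Z_n$ form a martingale with values in $[0,1]$. They converge in mean square to
the prediction $Z$ of $\phi(\xi_1)$ from the entire past. Since martingale
differences are orthogonal, the numbers $d_n=\|Z_{n+1}-Z_n\|$ satisfy
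\begin{equation}
 \sum_{n\ge1}d_n^2\le\Var\,\phi(\xi_1)\le\tfrac14 . \label{dsum}
\end{equation}
Choose test functions $g_n$ with $g_n(T_n)=\av{\phi(\xi_1)|T_n}$. By stationarity,
$\|g_n(T_n)-Z_n\|=\epsilon_n$. Now consider
\begin{equation}
 W_n(z)=\big|g_{n+1}(T_n+z)-Z_n\big|\in[0,1],
\end{equation}
which depends only on $z$ and on the window $\xi_{-n+1},\dots,\xi_0$.

The window can be extended at either end, and its sum does not record which end was
used:
\[
 T_n+\xi_{-n}=T_{n+1},\qquad T_n+\xi_1=T_{n+1}\circ\theta .
\]
The triangle inequality therefore gives
\begin{align}
 \|W_n(\xi_{-n})\| &\le \epsilon_{n+1}+d_n, \label{old}\\
 \big\|\,W_n(\xi_1)-|Z_{n+1}\circ\theta-Z_n|\,\big\| &\le \epsilon_{n+1}.
 \label{new}
\end{align}
Suppose the defect is small. Then (\ref{old}) says that $W_n$ is small when
evaluated at a very old price change. By (\ref{new}), the same function gives the
revision of the prediction caused by the newest price change. It remains to
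transfer the smallness from one argument to the other.

\subsection{Markov Properties}

\begin{result} \label{main}
Let $(\xi_n)$ be stationary in $\mathbb R^d$ and satisfy (D). Suppose that it is
Markovian on all scales or, more generally, that
\begin{equation}
 \liminf_{N\to\infty}\frac1N\sum_{n=1}^N\epsilon_n(\phi)=0
 \quad\mbox{for every test function }\phi. \label{cesaro}
\end{equation}
Then there is a shift invariant random probability measure $\mu$ such that, given
$\mu$, the $\xi_n$ are independent with law $\mu$. In particular, an ergodic series
satisfying (D) is Markovian on all scales if and only if its price changes $\xi_n$
are independent.
\end{result}

To prove this, we fix $\phi$ and show that $Z\circ\theta=Z$. The variable
$Z\circ\theta$ is a function of $\xi_1$ and the past. Hence
$|Z\circ\theta-Z|=w(\xi_1)$, where $w(z)\in[0,1]$ is a function of $z$ and the
past. Since $W_n(z)$ is also a function of $z$ and the past, (\ref{new}) yields
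\begin{align*}
 \av{\int|W_n-w|\,f\,d\lambda}&=\av{|W_n(\xi_1)-w(\xi_1)|}\\
 &\le\epsilon_{n+1}+\|Z_{n+1}-Z\|+\|Z_n-Z\| .
\end{align*}
The function $b_n=b\circ\theta^{-n}$ is the density of $\xi_{-n}$ given all later
price changes, and these determine $W_n$. Thus (\ref{old}) yields
\[
 \av{\int W_n\,b_n\,d\lambda}=\av{W_n(\xi_{-n})}\le\epsilon_{n+1}+d_n .
\]
The product $\min(f,1)\min(b_n,1)$ is at most $f$ and at most $b_n$. Using
$w\le|W_n-w|+W_n$, we obtain for $n\to\infty$
\begin{equation}
 \av{\int w\,\min(f,1)\min(b_n,1)\,d\lambda}\le2\epsilon_{n+1}+o(1).
 \label{overlap}
\end{equation}

Next we average over $n$. Let $B(z)=\av{\min(b(z),1)\,|\,\mathcal I}$. We compute
it from a regular conditional law, so that it is jointly measurable and shift
invariant. By Birkhoff's theorem, for each $z$ the averages of $\min(b_n(z),1)$
over $n$ converge almost surely to $B(z)$. The integrand in (\ref{overlap}) is
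bounded by $f$. Fubini's theorem and dominated convergence give
\begin{equation}
 \av{\int w\,\min(f,1)\,B\,d\lambda}
 \le2\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\epsilon_n=0 . \label{limit}
\end{equation}

We claim that $B>0$ almost everywhere on the set where $f>0$. Let $\chi(z)$ be the
indicator of the event $B(z)=0$. Then
$\av{\chi(z)\min(b(z),1)}=\av{\chi(z)B(z)}=0$ for every $z$, so $\chi b=0$ almost
everywhere. The random function $\chi$ is invariant, and hence is determined by the
past as well as by the future. Consequently
\[
 \av{\int\chi f\,d\lambda}=\av{\chi(\xi_1)}=\av{\chi(\xi_0)}
 =\av{\int\chi\,b\,d\lambda}=0 ,
\]
which is the claim. Equation (\ref{limit}) now implies $wf=0$ almost everywhere,
that is, $\av{|Z\circ\theta-Z|}=0$.

Let $\mu$ be the conditional law of $\xi_1$ given the past. Applying the above to a
countable family of test functions which determines probability measures, we find
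$\mu\circ\theta=\mu$ almost surely. For every $m$, therefore, $\mu$ is a function
of $\xi_m,\xi_{m-1},\dots$ and is the conditional law of $\xi_{m+1}$ given these
variables. Conditioning successively, starting from the last factor, gives
\[
 \av{\phi_1(\xi_{m+1})\cdots\phi_k(\xi_{m+k})\,|\,\xi_m,\xi_{m-1},\dots}
 =\prod_{j=1}^k\int\phi_j\,d\mu .
\]
This is the asserted conditional independence. In the ergodic case $\mu$ is not
random. Conversely, sums of independent variables form a Markov chain. This
completes the proof.

\medskip
Result \ref{main} has a direct consequence for the correlation functions
\begin{equation}
 C(k)=\Cov\big(\psi(\xi_0),\phi(\xi_k)\big),\qquad k\ge1. \label{corr}
\end{equation}
For square integrable $\psi(\xi_0)$ and $\phi(\xi_0)$ it gives
$C(k)=\Cov(\int\psi\,d\mu,\int\phi\,d\mu)$, which does not depend on the lag. A
series satisfying (D) whose volatility correlation decays is therefore not
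Markovian in scale. Moreover, for some $\phi$ its mean defect stays bounded away
from zero, however many scales are included.

When the price changes have full support, the Markovian series can be listed
without assuming ergodicity.

\begin{result} \label{list}
Let (D) hold with $f>0$ almost everywhere, where $\lambda$ is Lebesgue measure on
$\mathbb R$ or counting measure on a subset of $\mathbb Z$. The series is Markovian
on all scales if and only if there are a positive probability density $h$ and a
probability measure $\pi$ on $\mathbb R$ such that, for every $n$, the density of
$(\xi_1,\dots,\xi_n)$ is
\begin{equation}
 h(z_1)\cdots h(z_n)\int\frac{e^{u(z_1+\dots+z_n)}}{L(u)^n}\,\pi(du),\qquad
 L(u)=\int e^{uz}h(z)\,\lambda(dz), \label{family}
\end{equation}
with $L(u)<\infty$ for $\pi$-almost all $u$.
\end{result}

Under (\ref{family}), the conditional density of $\xi_{n+1}$ depends on
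$\xi_1,\dots,\xi_n$ only through $x_n$, so the series is Markovian. For the
converse, Result \ref{main} reduces the question to a known argument for mixtures
of independent sequences \cite{DF}, which we recall.

By the law of large numbers, $\mu$ is a function of $\xi_{n+1},\xi_{n+2},\dots$.
By (\ref{markov}), the law of $(\xi_1,\dots,\xi_n)$ given $x_n$ and $\mu$ thus does
not depend on $\mu$. Outside a null set, all values of $\mu$ therefore have
positive densities and, for every $n$, the same conditional law given the sum. Fix
one of them, with density $h$. For any other, with density $\tilde h$, the
likelihood ratio of $n$ observations is a function of their sum. Hence
$r=\ln(\tilde h/h)$ satisfies
\[
 r(z_1)+\dots+r(z_n)=H_n(z_1+\dots+z_n)
\]
almost everywhere, for suitable $H_n$. For Lebesgue measure, the case $n=2$ is the
Cauchy--Pexider equation, whose measurable solutions are affine almost everywhere.
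For integers $i<j<k$ in the support, compare $k-i$ copies of $j$ with $k-j$ copies
of $i$ and $j-i$ copies of $k$. Both samples have the same size and sum, so
$(k-i)r(j)=(k-j)r(i)+(j-i)r(k)$, and $r$ is again affine. Thus
$\tilde h(z)=e^{uz}h(z)/L(u)$, and averaging over $\mu$ gives (\ref{family}).

In terms of the convolution powers of $h$, the only possible cascades in this class
are therefore the random walk bridges
\begin{equation}
 p(x_m|x_n)=\frac{h^{*m}(x_m)\,h^{*(n-m)}(x_n-x_m)}{h^{*n}(x_n)},\qquad m<n .
\end{equation}

\subsection{A Finite Range of Scales}

Empirically, the Markov property is tested with finite accuracy and on finitely
many scales. The range $4$ min $\le\tau\le2$ h examined in \cite{RPF} corresponds
to $N=30$. To treat this situation, we measure the overlap of the densities $f$ and
$b_n$ by
\begin{equation}
 \omega(K)=\sup_{n\ge1}\av{\int(f-Kb_n)_+\,d\lambda},\qquad K\ge1 .
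\end{equation}

\begin{result} \label{finite}
Assume (D), let $\psi,\phi$ be test functions, and put
$\epsilon=\max_{n<N}\epsilon_n(\phi)$. For $1\le k\le N-2$ and all $K\ge1$,
\begin{equation}
 2\,|C(k+1)-C(k)|\le(1+\sqrt K)\,\epsilon
 +\frac12\sqrt{\frac{K}{N-k-1}}+\omega(K). \label{bound}
\end{equation}
If $b>0$ almost everywhere, then $\omega(K)\to0$ as $K\to\infty$.
\end{result}

By (\ref{dsum}), there is an $n$ with $k\le n\le N-2$ and
$d_n\le\frac12(N-k-1)^{-1/2}$. The variable $\xi_{1-k}$ lies in the window of
length $n$, and $Z_{n+1}\circ\theta$ is the prediction of $\phi(\xi_2)$ from
$\xi_{-n+1},\dots,\xi_1$. Therefore
\[
 C(k+1)-C(k)=\av{\big(\psi(\xi_{1-k})-\tfrac12\big)
 \big(Z_{n+1}\circ\theta-Z_n\big)} .
\]
With (\ref{new}), the left side of (\ref{bound}) is at most
$\epsilon+\av{W_n(\xi_1)}$. We split $f=\min(f,Kb_n)+(f-Kb_n)_+$ and apply the
Cauchy--Schwarz inequality to the first part, whose mass is at most one:
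\[
 \av{W_n(\xi_1)}\le\av{\int W_n^2\,Kb_n\,d\lambda}^{1/2}+\omega(K)
 \le\sqrt K(\epsilon+d_n)+\omega(K).
\]
The last step uses (\ref{old}). This proves (\ref{bound}). For the final assertion,
take a fixed positive probability density $\rho$. By stationarity,
\[
 \omega(K_1K_2)\le\av{\int(f-K_1\rho)_+\,d\lambda}
 +K_1\av{\int(\rho-K_2b)_+\,d\lambda}.
\]
Letting first $K_2$ and then $K_1$ tend to infinity, the right side tends to zero
by dominated convergence.

For example, suppose that there are finitely many tick values, each with
conditional probability $b\ge b_*>0$. Then $\omega(1/b_*)=0$, and the Markov
property on $N$ scales allows $C$ to change by at most $O(N^{-1/2})$ between two
fixed lags. At $N=30$ this general bound is weak. Exact statements are obtained if
a little more is known about the series.

\begin{result} \label{exact}
Let the series be Markovian on $N\ge3$ scales; (D) is not assumed.

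(a) If $\av{\xi_1^2}<\infty$ and $\av{x_1|x_2}$ is an affine function of $x_2$,
then for every bounded $\phi$ the covariance $\Cov(\xi_0^2,\phi(\xi_k))$ has the
same value for $k=1,\dots,N-1$. The same holds for $\phi(z)=z^2$ if
$\av{\xi_1^4}<\infty$.

(b) If $(\xi_1,\dots,\xi_N)$ and $(\xi_N,\dots,\xi_1)$ have the same law, then this
law is invariant under all permutations.
\end{result}

For (a), stationarity gives $\av{\xi_1-\xi_2}=0$ and
$\av{(\xi_1-\xi_2)x_2}=\av{\xi_1^2-\xi_2^2}=0$. The affine function
$\av{\xi_1-\xi_2|x_2}$ is thus orthogonal to $1$ and $x_2$, so it vanishes. It
follows that
\[
 \av{\xi_1^2-\xi_2^2\,|\,x_2}=x_2\av{\xi_1-\xi_2\,|\,x_2}=0 .
\]
By (\ref{markov}), $\av{(\xi_1^2-\xi_2^2)\,\phi(\xi_{k+2})}=0$ for $1\le k\le N-2$.
This equates the covariances at the lags $k+1$ and $k$.

For (b), shorter blocks are also reversible, by stationarity. In particular, the
law of $(\xi_1,\xi_2)$ is symmetric. Suppose that the law of $(\xi_1,\dots,\xi_n)$
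is symmetric, where $2\le n<N$. By (\ref{markov}), the law of
$(\xi_1,\dots,\xi_{n+1})$ is symmetric in its first $n$ arguments. By reversibility
it is symmetric in its last $n$ arguments. These permutations generate all
permutations of $n+1$ arguments, and the claim follows by induction.

A linear drift $D_1$ gives a linear conditional mean, whatever the higher
Kramers-Moyal coefficients are. By (a), a Markov property with linear drift on the
range examined in \cite{RPF} would force the correlation of squared price changes
to be the same at a lag of 4 min as at a lag of 116 min.

\subsection{Kramers-Moyal Coefficients}

The coefficients (\ref{fit}) can be examined on only two scales. We allow them an
arbitrary continuous dependence on scale:
\begin{equation}
 D_1=-\gamma(\tau')\,x,\qquad D_2=\alpha(\tau')+\beta(\tau')\,x^2,\qquad
 \alpha,\beta\ge0. \label{class}
\end{equation}
In the variable $s=\ln(2\tau/\tau')$, equation (\ref{FP}) belongs to the It\^o
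equation
\begin{equation}
 dX=D_1\,ds+\sqrt{2D_2}\,d\mathcal W,\qquad 0\le s\le\ell=\ln2, \label{ito}
\end{equation}
where $\mathcal W$ is a Wiener process.

\begin{result} \label{two}
Let $y$ have stationary increments with $0<\av{x(2\tau)^4}<\infty$. Suppose that
the conditional law of $x(\tau)$ given $x(2\tau)$ is the transition law of
(\ref{ito}) with coefficients (\ref{class}). Then
\begin{equation}
 \int_\tau^{2\tau}\gamma(\tau')\frac{d\tau'}{\tau'}=\ln2
 \qquad\mbox{and}\qquad\beta\equiv0\ \mbox{on }[\tau,2\tau].
\end{equation}
\end{result}

Take $\delta=\tau$, and write $S=\xi_1+\xi_2$ and $R=\xi_1-\xi_2$. The coefficients
of (\ref{ito}) grow at most linearly, so all moments used below are finite. Put
$\Gamma(s)=\int_0^s\gamma\,ds'$. The process $U=e^{\Gamma}X$ is a martingale with
\[
 dU=\sqrt{2(\tilde\alpha+\beta U^2)}\,d\mathcal W,\qquad
 \tilde\alpha=e^{2\Gamma}\alpha,\qquad U(0)=S .
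\]
Hence $\av{\xi_1|S}=e^{-\Gamma(\ell)}S$. Since $\xi_1$ and $\xi_2$ have the same
law,
\[
 0=\av{\xi_1^2-\xi_2^2}=\av{SR}=\big(2e^{-\Gamma(\ell)}-1\big)\av{S^2}.
\]
This gives $\Gamma(\ell)=\ln2$. It follows that $R=U(\ell)-S$ and $\av{R|S}=0$.

Let $m_j(s)=\av{(U(s)-S)^j\,|\,S}$. It\^o's formula yields
\begin{equation}
 m_2'=2\tilde\alpha+2\beta\,(S^2+m_2),\qquad m_3'=6\beta\,(2S\,m_2+m_3),
\end{equation}
with $m_2(0)=m_3(0)=0$. Set $q(s)=\int_0^s\beta\,ds'$ and $Q=q(\ell)$. The first
equation gives $m_2\ge S^2(e^{2q}-1)$. The second then gives
\[
 S\,m_3(\ell)=12S^2\int_0^\ell\beta\,m_2\,e^{6(Q-q)}\,ds
 \ge S^4\big(e^{6Q}-3e^{2Q}+2\big).
\]
Now $\xi_1^4-\xi_2^4=\frac12SR(S^2+R^2)$ and $\av{S^3R}=0$. Factorizing the last
bracket, we arrive at
\begin{equation}
 \av{\xi_1^4}-\av{\xi_2^4}=\tfrac12\av{S\,m_3(\ell)}
 \ge\tfrac12\big(e^{2Q}-1\big)^2\big(e^{2Q}+2\big)\av{S^4}. \label{fourth}
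\end{equation}
The left side vanishes by stationarity. Thus $Q=0$, which proves the result.

\medskip
It was left open in \cite{RPF} whether $\gamma$ differs from one. Result \ref{two}
shows that a constant $\gamma$ must equal one if the description is exact. Even
with this value, the multiplicative noise gives the first half of an interval a
larger fourth moment than the second half. For $\beta=0.11$, the difference
(\ref{fourth}) exceeds $0.042\av{S^4}$. With the scaling
$\av{x(\tau)^4}\propto\tau^{1.72}$ reported in \cite{RPF}, this is about $14\%$ of
$\av{x(\tau)^4}$. The result applies in particular to the pair $\tau=0.5$ h,
$\tau_0=1$ h, for which the conditional pdf was compared with the data in that
paper.

\subsection{An Alternative Process} \label{student}

None of this implies that a quadratic $D_2$ was measured incorrectly. The
coefficients are estimated as the limits $\Delta\tau\to0$ of
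\[
 M_k=\frac{\tau}{k!\,\Delta\tau}
 \av{\big(x(\tau-\Delta\tau)-x\big)^k\,\big|\,x(\tau)=x},
\]
and these limits may exist without any Markov property. Consider the classical
model with a random variance \cite{Praetz},
\begin{equation}
 y(t)=\sqrt V\,\mathcal W(t),\qquad p(V)\propto V^{-\nu/2-1}e^{-c/(2V)},
 \qquad c>0,\ \nu>3, \label{mixture}
\end{equation}
where $V$ is independent of $\mathcal W$. Its increments are stationary, though not
ergodic. Given $V$ and $x(\tau)=x$, the change $x(\tau-\Delta\tau)-x$ is Gaussian
with mean $-x\Delta\tau/\tau$ and variance $V\Delta\tau(1-\Delta\tau/\tau)$. Given
$x(\tau)=x$ alone, $V$ has the law in (\ref{mixture}) with $\nu$ replaced by
$\nu+1$ and $c$ by $c+x^2/\tau$. Its mean is then $(c+x^2/\tau)/(\nu-1)$, and its
second moment is finite. Therefore
\begin{equation}
 M_1=-x,\quad
 M_2=\Big(1-\frac{\Delta\tau}{\tau}\Big)\frac{c\tau+x^2}{2(\nu-1)}
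 +\frac{x^2\Delta\tau}{2\tau},\quad M_4=O(\Delta\tau).
\end{equation}
With $\nu=1+1/(2\beta)$ and $c=\alpha_0/\beta$ we obtain exactly
\[
 D_1=-x,\qquad D_2=\alpha_0\tau+\beta x^2,\qquad D_4=0 .
\]
The pdf $p(x,\tau)\propto\tau^{\nu/2}(c\tau+x^2)^{-(\nu+1)/2}$ has power law tails,
with $\nu\approx5.5$ for $\beta=0.11$. It satisfies
$-\tau\partial_\tau p=\frac12\partial_x(xp)$ and $\partial_x(D_2p)=-\frac12xp$.
Hence it solves the Fokker-Planck equation on all scales.

However, let $x',x'',x'''$ be the increments on three scales
$\tau'<\tau''<\tau'''$. Observing $x'''$ raises $\nu$ by a further unit and adds
$(x'''-x'')^2/(\tau'''-\tau'')$ to $c$. Consequently
\begin{equation}
 \frac{\Var(x'|x'',x''')}{\Var(x'|x'')}=\frac{\nu-1}{\nu}
 \left(1+\frac{(x'''-x'')^2}{(\tau'''-\tau'')\,(c+x''^2/\tau'')}\right),
 \label{ratio}
\end{equation}
so the process is not Markovian. Both conditional pdfs are symmetric about the same
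point $x''\tau'/\tau''$. An independent draw from one thus exceeds a draw from the
other with probability exactly $1/2$. This is the probability which the Wilcoxon
statistic, used in \cite{JFM,Ju}, estimates. A test designed to detect
(\ref{ratio}) should instead compare conditional variances at small and large
values of $|x'''-x''|$.

\subsection{Consistency Checks}

We finally check Result \ref{main} on a model where the defect can be evaluated,
and show that two of its hypotheses cannot be dropped.

Let $\xi_n=\sigma_n\eta_n$ be a stochastic volatility model as in section
\ref{theory}, with $\sigma$ ergodic and $\av{\sigma^2}<\infty$. Given $\sigma$ and
$\eta_1$, the variable $T_n/\sqrt n$ is Gaussian, with a variance that tends to
$\av{\sigma^2}$. The joint law of $T_n/\sqrt n$ and $\xi_1$ thus converges in total
variation to a product. Hence $g_n(T_n)\to\av{\phi(\xi_1)}$ in mean square, and
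$\epsilon_n(\phi)^2\to\Var Z$. On large scales the Markov approximation loses the
whole predictable part of $\phi(\xi_1)$, in agreement with Result \ref{main}.

Some condition such as (D) is necessary. There are compact perfect sets of real
numbers which are linearly independent over the rationals \cite{Rudin}. Draw the
prices $Y_n$ independently from a law without atoms on such a set. Then
$x_n=Y_n-Y_0$ almost surely determines $Y_n$, so the series is Markovian on all
scales. It is ergodic, but $\Cov(\xi_1,\xi_2)=-\Var\,Y_0\ne0$.

Nor does any finite number $N\ge2$ of scales give the conclusion of Result
\ref{main}. For words of length $n\le N$ in the letters $0,1,2$, put
\[
 p_n(z_1,\dots,z_n)=3^{-n}\big(1+a\,\kappa\,3^{j}\big),\qquad 0<a<3^{-N}.
\]
Here $j$ is the position of the first nonzero letter, and $\kappa=+1$ or $-1$
according to whether this letter is $1$ or $2$; for the zero word the bracket is
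$1$. Summing $p_{n+1}$ over either its first or its last argument gives $p_n$.
Since $p_N$ is positive, it is the block law of a stationary ergodic Markov chain
of order $N-1$. For $n<N$, the next letter is uniform if $x_n>0$, while $x_n=0$
determines the word. The series is thus Markovian on $N$ scales, although
$p_2(1,2)\ne p_2(2,1)$.

\section{Summary and Conclusions} \label{discussion}

We have characterized the Markov property in scale for stationary price changes.
Under condition (D), which is automatic for quoted prices, the only ergodic series
with this property on all scales are random walks. On a finite range, the decay of
correlations bounds the Markov defect from below, and a linear drift permits no
decay of the volatility correlation at all.

This sharpens the conclusion of \cite{RPF}. The linear drift, the quadratic
diffusion coefficient, the vanishing of $D_4$ and the Fokker-Planck equation for
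the heavy tailed pdf $p(x,\tau)$ are compatible with stationarity. With $\gamma=1$
they hold exactly for the process (\ref{mixture}). The same equation for the
conditional pdf is not compatible with stationarity and a finite fourth moment.
Since the obstruction arises on the two scales $\tau$ and $2\tau$, it is not
removed by a larger elementary step. The equation may still be a useful
approximation, and (\ref{bound}) and (\ref{fourth}) put limits on its accuracy.

That a diffusion can reproduce the one-time pdfs of a non-Markovian process is a
known phenomenon \cite{Gyongy}, and section \ref{student} is an explicit instance
of it. The conflict between state dependent diffusion and stationary increments was
pointed out in \cite{BMG,MBG} for martingale diffusions in time. Result \ref{main}
gives a general theorem of this kind, which covers arbitrary transition laws and a
finite step. It also shows that the failure found for white noise in
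\cite{Waechter} is shared by every ergodic series with dependent steps that
satisfies (D).

In probability theory, the closest results start from a symmetry of the joint law.
Freedman \cite{Freedman} studied stationary sequences whose block probabilities
depend only on a summarizing statistic. Diaconis and Freedman \cite{DF}
characterized mixtures of exponential families by the conditional law given the
sum; see also \cite{KL}. Fortini, Ladelli and Regazzini \cite{FLR} showed that a
sequence is exchangeable if and only if its predictions are symmetric in the
observed values and, in addition, its two-step predictions are symmetric in the two
future values. The Markov property in scale supplies only the first of these
conditions. The new content of Result \ref{main} is that stationarity and (D) then
force exchangeability. The last step of its proof, from an invariant prediction to
conditional independence, is standard, cf.\ \cite{Kallenberg88}.

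Our results also bear on turbulence. Result \ref{main} holds for vectors, so it
covers joint Markov models for several additive quantities, such as a velocity
increment together with the dissipation integrated over the same interval.
Moreover, isotropy makes longitudinal velocity increments reversible in the sense
of Result \ref{exact}(b). On a Markovian range they thus satisfy
$\av{x_n^2}=n\av{\xi_1^2}+n(n-1)\av{\xi_1\xi_2}$. A power law $n^{\zeta}$ on just
the three scales $n=1,2,3$ would then require $3^\zeta-3\cdot2^\zeta+3=0$. The only
real solutions are $\zeta=1$ and $\zeta=2$, which excludes Kolmogorov's value
$2/3$.

Three variants of the method are not classified here: centered increments
\cite{Waechter}, chains restricted to widely separated geometric scales \cite{Ju},
and closures that also condition on the reference value $y(t)$ \cite{Rev19}. Which
of these can be exact for a series with decaying volatility correlations is a
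natural next question.

\end{document}
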